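\documentclass[letterpaper,12pt]{amsart}
\title[Quadratic moves for Markov chains]{Quadratic moves for toric homogeneous Markov chains with any number of states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremNoNumber}{Theorem}
\newtheorem*{conjectureNoNumber}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{abstract}
Quadratic moves connect all fibers of the three-state toric homogeneous Markov chain model, but this fails with more states. We prove that, for any number $S$ of states, they connect every fiber in which each transition occurs on average at least $10S$ times per path. For long chains they connect all fibers once a single auxiliary path is added, so the toric ideal is obtained from its quadrics by one colon with one variable. Fewer than $4S^4$ auxiliary paths suffice for every length $T\ge4$.
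\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a strongly connected, aperiodic directed graph on $[S]$, where $S\ge2$. Loops are allowed, parallel edges are not. A \emph{word} is a walk $w=i_1\ldots i_T$ in $G$. The toric homogeneous Markov chain ideal $I_{G,T}$ is the kernel of
\[
\Phi:\mathbb{K}[x_w\mid w\text{ a word}]\to\mathbb{K}[p_{ij}\mid ij\in G],\qquad
x_{i_1\ldots i_T}\mapsto p_{i_1i_2}\cdots p_{i_{T-1}i_T}.
\]
The main case is the complete directed graph $K_S$ without loops, for $S\ge3$. Its ideal is denoted by $I_{S,T}$. Let $Q_{G,T}$ and $Q_{S,T}$ be the subideals generated by the binomials of degree at most two.

A monomial of degree $N$ is a sample of $N$ paths, and its \emph{fiber} consists of the monomials with the same image under $\Phi$. An exact test of time homogeneity by the method of Diaconis and Sturmfels \cite{DS} needs moves that connect the fiber of the data. Takemura and Hara \cite{HT,TH} found such moves for two states and, with initial parameters, for $T=3$. They left the general case open. Haws, Mart\'in del Campo, Takemura and Yoshida bounded the Markov degree of $I_{3,T}$ by six \cite{HMTY}, and the following was expected in general.

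\begin{conjectureNoNumber}[\cite{HMY}]
For $S\ge3$ and $T\ge4$, the ideal $I_{S,T}$ is generated in degree at most $S-1$.
\end{conjectureNoNumber}

\begin{theoremNoNumber}[Nor\'en \cite{N}]
$I_{3,T}=Q_{3,T}$ for all $T$.
\end{theoremNoNumber}

Nor\'en also observed that the conjecture fails for $I_{4,4}$. We show that degree two is nevertheless enough for the testing problem, however many states there are.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} \emph{Let $c=10S$ if $G=K_S$, and $c=10S^4$ otherwise. A fiber of degree $N$ in which every edge of $G$ occurs at least $cN$ times is connected by moves of degree at most two.}
\medskip

The hypothesis concerns only the total counts. Individual paths may miss almost every state. Data from a long chain satisfy it with probability exponentially close to one (Corollary~\ref{cor:random}). The remaining fibers are connected by adding paths that depend neither on the data nor on $N$.

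\medskip
\noindent{\bf Theorem \ref{thm:one}.} \emph{If the word $w$ uses every edge of $K_S$ at least $33S^2$ times, then $I_{S,T}=Q_{S,T}:x_w$. Such a word exists for every $T>33S^4$.}

\medskip
\noindent{\bf Theorem \ref{thm:all}.} \emph{For all $S,T\ge4$, we have $I_{S,T}=Q_{S,T}:\prod_{i\ne j}x_{ijij\ldots}^{4S^2}$.}
\medskip

For other models, connectivity by simple moves has been studied under positivity assumptions \cite{CDY,KRS}, with negative entries allowed \cite{BB}, and up to saturation \cite{LM}. We take from Nor\'en \cite{N} the idea of cutting state graphs into cycles and exchanging cycles between words. In place of his normal form, we move all words far from the boundary of the model polytope, where straight lines can be followed by rounding.

\begin{re}\label{re:sharp}
The factor $N$ in Theorem~\ref{thm:main} cannot be dropped for general $G$. Take the six states $i,i'$ for $i\in\Z/3$, with the edges $ii'$, $i'i$ and $i(i+1)$, and let $T=2k+2\ge4$. Let $u_i$ go $k$ times around the two-cycle at $i$ and then step to $i+1$. Let $v_i$ take this step first and then go $k$ times around the two-cycle at $i+1$. The monomials $\prod_i x_{u_i}^M$ and $\prod_i x_{v_i}^M$ lie in a fiber of degree $N=3M$ in which each edge occurs at least $N/3$ times.

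Split the edges of $u_i$ and $u_{i+1}$ into two words. The word avoiding $i(i+1)$ is too long to stay in $\{i,i'\}$, so it has exactly the edges of $u_{i+1}$. In a splitting of two copies of $u_i$, both words end with $i(i+1)$ and equal $u_i$. Hence quadratic moves never change the edge counts of the words of $\prod_i x_{u_i}^M$, and the fiber is disconnected. In particular, $I_{S,T}\ne Q_{S,T}$ for all $S\ge6$ and even $T\ge4$.
\end{re}

\begin{re}
We do not determine the Markov degree of $I_{S,T}$ itself, and we prove no bounds on mixing times. The constants have not been optimized.
\end{re}

\section{State graphs and deep words}
Write $m\equiv m'$ if $m-m'\in Q_{G,T}$. Put $n=T-1$, and let $E$ be the number of edges of $G$, so that $S\le E\le S^2$. Vectors indexed by edges are compared entrywise, also with scalars. The \emph{size} of such a vector is the sum of its entries, with signs. The unit vectors of edges and vertices are $e_{ij}$ and $\eps_i$, and $\partial e_{ij}=\eps_i-\eps_j$. A \emph{circulation} is a vector in the kernel of $\partial$. Paths and cycles are directed and repeat no vertex, and a path may consist of one vertex.

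The \emph{state graph} $a(w)$ of a walk $w$ is its vector of edge counts. Two words with the same state graph give congruent variables. We use Euler's theorem throughout: a nonzero, nonnegative integer vector $a$ is the state graph of a walk from $s$ to $t$ if and only if $\partial a=\eps_s-\eps_t$ and the support of $a$ is weakly connected and contains $s$. A nonnegative integer vector with $\partial a=\eps_s-\eps_t$ is a sum of a path from $s$ to $t$ and cycles.

\begin{definition}
A \emph{marking} of a word $w$ writes $a(w)$ as a \emph{core} plus a list of \emph{free cycles}. The core has to be the state graph of a walk with the same first letter, last letter and vertex set as $w$.
\end{definition}

\begin{proposition}\label{prop:core}
For every integer $r\ge0$, every word $w$ has a marking whose core is at least $\min(a(w),r)$ and is a sum of at most $S+rE$ paths and cycles. This core uses each edge at most $S+rE$ times and has size at most $S^2+rES$.
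\end{proposition}
\begin{proof}
Write $a(w)$ as a path plus cycles, and put the path in the core. As long as the core misses a vertex of $w$, some cycle meets the core and has a new vertex, because $w$ is connected. Add that cycle. This happens at most $S-1$ times. Then add at most $r$ further cycles for each edge.
\end{proof}

We call this an \emph{$r$-marking}.

\begin{proposition}\label{prop:trade}
Select $S$ free cycles in each of two marked words, so that every selected cycle meets the vertex set of the other word. Then a quadratic move exchanges a nonempty part of the first selection for a nonempty part of the second. It preserves the core, the first letter and the last letter of each word.
\end{proposition}
\begin{proof}
We first find parts of equal size by a classical pigeonhole argument; compare Lambert \cite{L}. Let $P_0,\ldots,P_S$ and $P'_0,\ldots,P'_S$ be the partial sums of the two lists of cycle lengths, with $P_S\le P'_S$. Let $l(k)$ be the least index with $P'_{l(k)}\ge P_k$. The $S+1$ differences $P'_{l(k)}-P_k$ lie in $\{0,\ldots,S-1\}$, so two coincide. This gives two nonempty runs of cycles of equal size. After exchanging them, both vectors have size $n$, connected support and the same image under $\partial$ as before.
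\end{proof}

Such a move is a \emph{trade}. The next proposition provides coordinates in which the ends of a word are separated from its edge counts.

\begin{proposition}\label{prop:round}
Let $(\kappa,\rho)=(1,3)$ if $G=K_S$, and $(\kappa,\rho)=(S^2,2S^2)$ otherwise.
\begin{itemize}
\item[(1)] There are integer vectors $\alpha_1,\ldots,\alpha_S$ of size zero with $\partial\alpha_s=\eps_s-\eps_1$ and $\|\alpha_s-\alpha_t\|_\infty\le\kappa$ for all $s,t$.
\item[(2)] For every real circulation $z$ of integer size, there is an integer circulation $[z]$ of the same size with $\|[z]-z\|_\infty<\rho$. We take $[z]=z$ if $z$ is integral.
\end{itemize}
\end{proposition}
\begin{proof}
The incidence matrix of $G$ is totally unimodular \cite{Sch}, so there is an integer circulation $q$ with $\lfloor z\rfloor\le q\le\lceil z\rceil$. The sizes of $q$ and $z$ differ by an integer $h$ with $0\le h<E$. For (2), it therefore suffices to find an integer circulation of size $h$ with entries of absolute value at most $\rho-1$.

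\textsc{Case 1.} Let $G=K_S$. Put $\alpha_1=0$. For $s\ne1$, choose $u\notin\{1,s\}$ and put $\alpha_s=e_{su}-e_{1u}$. If $h$ is even, take $h/2$ distinct two-cycles. If $h\ge3$ is odd, take a triangle and $(h-3)/2$ distinct two-cycles. If $h=1$, take a triangle minus a two-cycle.

\textsc{Case 2.} Let $G$ be arbitrary. By Wielandt's theorem \cite{W}, there are walks of every length at least $(S-1)^2+1$ from any vertex to any vertex. Let $\pi_s$ be a walk of length $S^2$ from $s$ to $1$, and put $\alpha_s=a(\pi_s)-a(\pi_1)$. For (2), take the difference of two closed walks of lengths $S^2+h$ and $S^2$.
\end{proof}

\begin{definition}
The \emph{circulation of a word} $w$ from $s$ to $t$ is
\[
f(w)=a(w)-\alpha_s+\alpha_t=a(w)-\sum_v(\partial a(w))_v\,\alpha_v .
\]
The word is \emph{full} if $f(w)\ge\kappa+1$, and \emph{deep} if $f(w)\ge\kappa+2\rho+1$. A monomial is deep if all its words are.
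\end{definition}

The vector $f(w)$ is an integer circulation of size $n$, and it is linear in $a(w)$. Hence the sum of the circulations of the words is constant on each fiber. Conversely, let $f\ge\kappa+1$ be an integer circulation of size $n$, and let $s,t$ be any states. Then $f+\alpha_s-\alpha_t\ge1$, so this vector is the state graph of a word from $s$ to $t$. We denote the variable of such a word by $x(s,t,f)$.

\section{Proof of the main theorem}
Two lemmas show that every monomial can be made deep, and two more connect the deep monomials. Let $c$ be as in Theorem~\ref{thm:main}. Call a monomial of degree $N\ge1$ \emph{dense} if every edge occurs at least $cN$ times in it. This property is constant on fibers. It implies that $n\ge cE$, and that every edge occurs at least $c$ times in some single word of the monomial.

\begin{lemma}\label{lemma:span}
A dense monomial is congruent to one in which every word visits every state.
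\end{lemma}
\begin{proof}
Let $w$ be a word of the monomial with vertex set $U\ne[S]$. It suffices to enlarge $U$ without shrinking the vertex set of any other word.

Fix a $0$-marking of $w$, and keep its core during the whole argument. The \emph{mass} of a vertex is the total size of the free cycles of $w$ through it. Some $v_0\in U$ has mass at least $(n-S^2)/S$. Let $v_0v_1\ldots v_\ell$ be a shortest path from $v_0$ to the complement of $U$. We have $\ell=1$ if $G=K_S$, and $\ell<S$ in general. In both cases, $n\ge cE$ implies that the mass of $v_0$ is at least $\ell S^2$.

Suppose that $k<\ell-1$ and that $v_k$ has mass at least $(\ell-k)S^2$. This case does not occur for $K_S$. We raise the mass of $v_{k+1}$ to at least $(\ell-k-1)S^2$. As long as it is smaller, the free cycles through $v_k$ that avoid $v_{k+1}$ have total size more than $S^2$, so there are at least $S$ of them. Moreover, $w$ uses the edge $v_kv_{k+1}$ fewer than $S+S^3\le c$ times. Thus another word uses it at least $c$ times. A $0$-marking of that word has at least $c-S\ge S$ free cycles through this edge. Both words visit $v_k$, so we can trade between these two selections. The mass of $v_k$ is unchanged, and that of $v_{k+1}$ increases.

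Eventually $v_{\ell-1}$ has mass at least $S^2$, and so lies on at least $S$ free cycles. If $w$ does not yet visit $v_\ell$, then another word uses $v_{\ell-1}v_\ell$ at least $c$ times. One more trade of the same kind makes $w$ visit $v_\ell$.
\end{proof}

\begin{lemma}\label{lemma:deep}
A dense monomial is congruent to a deep monomial.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:span}, assume that all words visit all states. Then any two selections of $S$ free cycles can be traded, and trades preserve this assumption.

Put $r=2\kappa+2\rho+1$. This is $9$ for $K_S$, and $6S^2+1$ otherwise. Call a word $w$ \emph{finished} if $a(w)\ge r$. A finished word is deep. We finish the words one at a time, keeping finished words finished.

Let $w$ use the edge $e$ fewer than $r$ times, and take an $r$-marking of $w$. Its free cycles have total size at least
\[
n-S^2-rES\ge(c-rS)E-S^2\ge S^2,
\]
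so there are at least $S$ of them. Some other word $w'$ uses $e$ at least $c$ times. We mark $w'$ as follows.

\textsc{Case 1.} If $w'$ is not finished, take a $0$-marking. Its core uses $e$ at most $S$ times.

\textsc{Case 2.} If $w'$ is finished and $G=K_S$, then the all-ones vector $\mathbf 1$ is a circulation, so $a(w')-r\mathbf 1$ is a path plus cycles. Let the core be $r\mathbf 1$ plus that path. It uses $e$ at most $10$ times.

\textsc{Case 3.} If $w'$ is finished and $G\ne K_S$, take an $r$-marking. Its core uses $e$ at most $6S^4+S^2+S$ times.

In every case $w'$ has at least $S$ free cycles through $e$. Trade these against free cycles of $w$. If $w'$ was finished, it stays finished. The sum of the entries of $\min(a(w),r)$ strictly increases, so repeating the step finishes $w$.
\end{proof}

\begin{lemma}\label{lemma:ends}
Let $f_1,\ldots,f_N\ge\kappa+1$ be integer circulations of size $n$. If $\sum_i(\eps_{s_i}-\eps_{t_i})=\sum_i(\eps_{s'_i}-\eps_{t'_i})$, then
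\[
\prod_i x(s_i,t_i,f_i)\equiv\prod_i x(s'_i,t'_i,f_i).
\]
\end{lemma}
\begin{proof}
Exchanging two of the $s_i$, or two of the $t_i$, is a quadratic move. Replacing $x(v,v,f)$ by $x(v',v',f)$ is a linear move.

Suppose that the multisets $\{s_i\}$ and $\{s'_i\}$ differ. Choose $v$ occurring more often in the first, and $v'$ occurring more often in the second. By the hypothesis, $v$ also occurs among the $t_i$. After at most one exchange, some factor is $x(v,v,f_i)$. Replacing it by $x(v',v',f_i)$ brings the two multisets closer. When they agree, so do $\{t_i\}$ and $\{t'_i\}$, and exchanges complete the proof.
\end{proof}

\begin{lemma}\label{lemma:line}
Any two deep monomials in the same fiber are congruent.
\end{lemma}
\begin{proof}
Let the monomials be $\prod_{i=1}^N x(s_i,t_i,f_i)$ and $\prod_{i=1}^N x(s'_i,t'_i,f'_i)$. By Lemma~\ref{lemma:ends}, assume that $s_i=s'_i$ and $t_i=t'_i$. Put
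\[
z_k=\sum_{i\le k}(f'_i-f_i).
\]
These are circulations of size zero, and $z_0=z_N=0$. Choose a positive integer $M$ with $\|z_k\|_\infty\le M$ for all $k$. For $\tau_0,\ldots,\tau_N\in\{0,1/M,\ldots,1\}$, put
\[
g_i=f_i+[\tau_iz_i]-[\tau_{i-1}z_{i-1}],\qquad 1\le i\le N.
\]
Each $g_i$ is an integer circulation of size $n$. If $|\tau_i-\tau_{i-1}|\le1/M$, then
\[
g_i>(1-\tau_i)f_i+\tau_if'_i+(\tau_i-\tau_{i-1})z_{i-1}-2\rho\ge\kappa,
\]
so $x(s_i,t_i,g_i)$ is defined.

Start with all $\tau_k=0$. In each of $M$ rounds, raise $\tau_0,\ldots,\tau_N$ by $1/M$, one after the other. Raising $\tau_k$ changes at most $g_k$ and $g_{k+1}$ and preserves their sum, so it is a quadratic move. At the start $g_i=f_i$, and at the end $g_i=f'_i$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c=10S$ if $G=K_S$, and $c=10S^4$ otherwise. A fiber of degree $N$ in which every edge of $G$ occurs at least $cN$ times is connected by moves of degree at most two.
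\end{theorem}
\begin{proof}
Each of its monomials is congruent to a deep one by Lemma~\ref{lemma:deep}. These are congruent to each other by Lemma~\ref{lemma:line}.
\end{proof}

\begin{corollary}\label{cor:random}
Draw $N$ independent paths with $T$ letters from a Markov chain on $K_S$ whose transition probabilities are all at least $p$. Put $\mu=p^2\lfloor(T-1)/2\rfloor$, and suppose that $\mu\ge20S$. Then, for every $N$, quadratic moves connect the fiber of the sample with probability at least $1-S^2e^{-N\mu/8}$.
\end{corollary}
\begin{proof}
Given the past, any two consecutive steps contain a specified edge with probability at least $p^2$. So the count of that edge stochastically dominates a binomial variable of mean $N\mu$. By the Chernoff bound, it is less than $N\mu/2$ with probability at most $e^{-N\mu/8}$. Sum over the edges and apply Theorem~\ref{thm:main}.
\end{proof}

\begin{re}
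The only move above that changes the multiset of first letters is the linear move in Lemma~\ref{lemma:ends}. It is not used if the two monomials have the same first letters. Hence Theorem~\ref{thm:main} also holds for the model with initial parameters of \cite{TH}. Chains of higher order are covered by taking $G$ to be a de Bruijn graph.
\end{re}

\section{Auxiliary words}
In this section $G=K_S$. Then every word has $f(w)\ge-1$, and a word is deep if and only if $f(w)\ge8$.

\begin{lemma}\label{lemma:split}
Let $F$ be an integer circulation of size $kn$ with $F\ge hk$, where $h$ is an integer. Then $F$ is a sum of $k$ integer circulations of size $n$, each at least $h-5$.
\end{lemma}
\begin{proof}
Take $[iF/k]-[(i-1)F/k]$ for $1\le i\le k$. Each exceeds $F/k-6$.
\end{proof}

One auxiliary word can only make a bounded number of other words deep. To use it on a sample of any size, we follow the edges of a polytope on which few coordinates are fractional. This device comes from Grinberg and Sevastyanov's proof of the Steinitz lemma \cite{GS}.

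\begin{theorem}\label{thm:one}
Call a word $w$ \emph{rich} if $a(w)\ge33S^2$. Two monomials in the same fiber are congruent if each contains a rich word. In particular,
\[
I_{S,T}=Q_{S,T}:x_w
\]
for every rich word $w$. Rich words exist for every $T>33S^4$.
\end{theorem}
\begin{proof}
Let $m=\prod_{i=1}^N x_{w_i}$ and $m'=\prod_{i=1}^N x_{w'_i}$, with $w_1$ and $w'_1$ rich. Consider the polytope
\[
\Pi=\Big\{\lambda\in[0,1]^N\ \Big|\ \sum_i\lambda_i\big(a(w'_i)-a(w_i)\big)=0\Big\}.
\]
A set $O\subseteq[N]$ is \emph{admissible} for $\lambda\in\Pi$ if $1\in O$, $|O|\le S^2$, and $\lambda_i\in\{0,1\}$ for all $i\notin O$.

\textsc{Step 1.} We attach a congruence class $C(\lambda,O)$ of the fiber to each admissible pair.

Put $k=|O|$. For $i\notin O$, keep the word $w_i$ if $\lambda_i=0$, and the word $w'_i$ if $\lambda_i=1$. The edge counts left over form the integer vector
\[
b=\sum_{i\in O}\big((1-\lambda_i)a(w_i)+\lambda_ia(w'_i)\big).
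\]
The integer vector $\partial b$ has sum zero, and its positive entries add up to at most $k$. So $\partial b=\sum_{j=1}^k(\eps_{s_j}-\eps_{t_j})$ for some states $s_j,t_j$. The integer circulation
\[
F=b-\sum_v(\partial b)_v\,\alpha_v=\sum_{i\in O}\big((1-\lambda_i)f(w_i)+\lambda_if(w'_i)\big)
\]
has size $kn$ and satisfies $F\ge33S^2-k\ge32k$. By Lemma~\ref{lemma:split}, $F=g_1+\cdots+g_k$ with all $g_j\ge27$. The deep monomial $\prod_j x(s_j,t_j,g_j)$ has edge counts $b$.

Let $C(\lambda,O)$ be the class of the product of the kept words and any deep monomial with edge counts $b$. It is well defined by Lemma~\ref{lemma:line}. It depends only on $O$ and on the coordinates of $\lambda$ outside $O$.

\textsc{Step 2.} The class $C(\lambda,O)$ does not depend on $O$.

Admissible sets are closed under intersection, so it suffices to compare admissible sets $O$ and $O\cup\{i\}$. Use the representative from Step~1. The circulations $g_1$ and that of the $i$th kept word have sum at least $26$. By Lemma~\ref{lemma:split}, this sum splits into two circulations of size $n$ that are at least $8$. Hence a quadratic move, preserving first and last letters, makes both words deep. The result represents $C(\lambda,O\cup\{i\})$.

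\textsc{Step 3.} Adjacent vertices of $\Pi$ have the same class.

The equations of $\Pi$ have rank at most $E$. Hence at most $E+1$ coordinates are fractional at the midpoint of an edge of $\Pi$. Together with the index $1$, they form a set $O$ of size at most $E+2\le S^2$. This set is admissible for both endpoints, and the endpoints agree outside $O$.

The points $(0,\ldots,0)$ and $(1,\ldots,1)$ are vertices of $\Pi$. Taking $O=\{1\}$ shows that their classes contain $m$ and $m'$, respectively. The graph of a polytope is connected, so $m\equiv m'$.

Since $I_{S,T}$ is generated by binomials, it follows that $x_wI_{S,T}\subseteq Q_{S,T}$. Conversely, $Q_{S,T}:x_w\subseteq I_{S,T}$, because $I_{S,T}$ is prime and contains no variable. For $T>33S^4$, a rich word is obtained by extending an Euler circuit of $33S^2\mathbf 1$.
\end{proof}

For short chains we also record when each transition happens. The \emph{table} $y(m)$ of a monomial has as its entry $(t,ij)$ the number of words whose $t$th edge is $ij$. Write $\langle t,ij\rangle$ for the unit vectors. An array $y=(y_1,\ldots,y_n)$ of matrices with zero diagonal is \emph{consistent} if the column sums of $y_t$ equal the row sums of $y_{t+1}$ for all $t<n$. The following is well known; see \cite{TH}.

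\begin{lemma}\label{lemma:table}
Every consistent array of nonnegative integers is the table of a monomial, and monomials with the same table are congruent.
\end{lemma}
\begin{proof}
For the first claim, follow positive entries from time $1$ to time $n$, subtract the resulting word, and repeat.

For the second, let $y(m)=y(m')$ and let $w$ be a word of $m'$. Some word of $m$ has the same first edge as $w$. Suppose that a word of $m$ agrees with $w$ in exactly its first $t<n$ edges. Another word of $m$ has the same $(t+1)$st edge as $w$. Exchanging the tails of these two words lengthens the agreement and preserves the table. Eventually $w$ appears. Cancel it and use induction on the degree.
\end{proof}

Let $\mathcal L$ be the lattice of consistent integer arrays $z$ with $\sum_tz_t=0$. We use two kinds of elements of $\mathcal L$.

For each $s\ne1$, fix a closed word $1s\ldots1$. Shifting it cyclically by one step is a linear move. We call the change of the table a \emph{rotation}.

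For $j<j'$ and $i,k\notin\{j,j'\}$, put
\[
\beta_t(i,j,j',k)=\langle t,ij'\rangle+\langle t+1,j'k\rangle-\langle t,ij\rangle-\langle t+1,jk\rangle .
\]
For $1\le t\le n-2$, the array $\beta_t(i,j,j',k)-\beta_{t+1}(i,j,j',k)$ is a \emph{switch}. It comes from a quadratic move: take a word containing $ijk$ at time $t$ and a word containing $ij'k$ at time $t+1$, and exchange the middle letters.

\begin{lemma}\label{lemma:lattice}
For $S,T\ge4$, the rotations and switches generate $\mathcal L$.
\end{lemma}
\begin{proof}
Let $z\in\mathcal L$. Let $\mu_t$ be the vector of row sums of $z_t$, and $\mu_{n+1}$ the vector of column sums of $z_n$. Each $\mu_t$ has sum zero, and
\[
\mu_1+\cdots+\mu_n=0=\mu_2+\cdots+\mu_{n+1}.
\]
Use rotations to make $\mu_1=0$. A switch at time $t$ adds $\eps_{j'}-\eps_j$ to $\mu_{t+1}$ and subtracts it from $\mu_{t+2}$. So switches make $\mu_2,\ldots,\mu_{n-1}$ zero in turn. Then all $\mu_t$ vanish.

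Each $z_t$ now lies in the integer cycle space of the bipartite graph joining row $i$ to column $j$ for $i\ne j$. This space is generated by four-cycles. Indeed, every cycle of length at least eight has a chord. A chordless six-cycle uses the same three indices as rows and as columns, and a fourth row splits it into three four-cycles.

Since $\sum_tz_t=0$, it remains to obtain a given four-cycle at time $t$ minus the same four-cycle at time $t+1$. For $t\le n-2$, subtract two switches at time $t$ that differ only in $i$. For $t=n-1$, subtract two switches at time $n-2$ that differ only in $k$.
\end{proof}

Generators of the lattice always give the toric ideal after saturation \cite{St}. Here the exponent needed is independent of $T$, because few generators involve any one entry.

\begin{theorem}\label{thm:all}
For all $S,T\ge4$, we have $I_{S,T}=Q_{S,T}:m_0$, where $m_0=\prod_{i\ne j}x_{ijij\ldots}^{4S^2}$.
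\end{theorem}
\begin{proof}
As before, it suffices to show that $m_0m\equiv m_0m'$ whenever $m$ and $m'$ lie in the same fiber. Every entry of $y(m_0)$ is $4S^2$, so the tables $y=y(m_0m)$ and $y'=y(m_0m')$ are at least $4S^2$. By Lemma~\ref{lemma:lattice}, $y'-y=\sum_gc_gg$ with $c_g\in\Z$, where $g$ runs over the rotations and switches.

A given entry at time $t$ occurs in at most $(S-2)^2$ of the arrays $\beta_t$, and in at most as many of the arrays $\beta_{t-1}$. Each of these arrays is part of at most two switches. The entries of a rotation lie in $\{-1,0,1\}$. Hence, entrywise,
\[
\sum_g|g|\le4(S-2)^2+S-1\le4S^2-2 .
\]

Go from $0$ to $(c_g)$ through integer vectors $(k_g)$, changing one coordinate by one at a time and staying within $\ell_\infty$-distance one of the line segment between them. The arrays $y+\sum_gk_gg$ are consistent and at least $2$. Each step adds $y(u')-y(u)$ for a binomial $u-u'\in I_{S,T}$ of degree at most two. Since $y(u)\le2$, the current array is the table of a multiple $uv$ of $u$ by Lemma~\ref{lemma:table}. The next array is the table of $u'v$. The second part of Lemma~\ref{lemma:table} now gives $m_0m\equiv m_0m'$.
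\end{proof}

\begin{re}
Under the model, the conditional distribution of a list of $N$ paths given its edge counts is uniform. To sample from it, append the auxiliary words of Theorem~\ref{thm:one} or~\ref{thm:all}. Then repeatedly choose two positions and resample their words uniformly, given their joint edge counts. Record the list only when the auxiliary positions hold their original words. The recorded chain is irreducible on all lists with the observed edge counts, and its stationary distribution is uniform. Under the hypothesis of Theorem~\ref{thm:main}, no auxiliary words are needed.
\end{re}

\end{document}
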